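\documentclass[11pt,a4paper]{amsart}
\title{Algebraic models for $E(n)$-local equivariant spectra and their change of groups functors}
\author{Claude}
\date{Autonomous unpublished manuscript}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,fullpage,hyperref}
\usepackage[T1]{fontenc}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{rem}[equation]{Remark}
\newtheorem{eg}[equation]{Example}

\newcommand{\A}{\mathcal{A}}
\newcommand{\C}{\mathscr{C}}
\newcommand{\I}{\mathscr{I}}
\newcommand{\M}{\mathscr{M}}
\newcommand{\Orb}{\mathscr{O}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\Pc}{\mathcal{P}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\D}{\mathsf{D}}
\newcommand{\Z}{\mathbb{Z}}
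\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CP}{\mathbb{C}P}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\piA}{\pi^{\A}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Fr}{\mathrm{Fr}}
\newcommand{\HH}{\mathrm{H}}
\DeclareMathOperator{\Ho}{Ho}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\map}{map}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\res}{res}

\begin{document}
\begin{abstract}
Rational equivariant spectra have algebraic models in many cases, and so do non-equivariant $E(n)$-local spectra at large primes. We combine the two settings. For a torus $T$ of rank $r$ and $2p-2>n^2+n+r$, we prove that the homotopy category of $E(n)$-local genuine $T$-spectra is the derived category of differential comodules over a Hopf algebroid coming from equivariant complex bordism. The category of comodules has injective dimension $n^2+n+r$. For any compact Lie group whose Weyl group has order prime to $p$, we obtain such a model for toral spectra, and in particular for free and cofree spectra. We also identify the change of groups functors in these models. The main tools are a Frobenius autoequivalence of $p$-local $T$-spectra and a form of Franke's algebraicity theorem in which weights replace sparseness.
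\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
An algebraic model for a homotopy theory replaces its objects by differential objects in an abelian category, and so turns homotopical questions into homological algebra. Stable homotopy theory has two large families of such models. One treats equivariant spectra for compact Lie groups, at the price of working rationally. The other treats spectra of any bounded chromatic height at a large prime $p$, but to our knowledge it has only admitted finite groups of order prime to $p$. Here we construct models which allow a group of positive dimension and a positive height at the same time.

The first part of the paper gives an abstract criterion for a stable $\infty$-category, or a functor between two of them, to be algebraic. The second part verifies the criterion for equivariant spectra. We begin by describing the context and stating the results.

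\subsection{Equivariant cohomology theories of bounded height}
Greenlees~\cite{Gr06} conjectured that rational $G$-spectra are modelled by differential objects in an abelian category, for every compact Lie group $G$. Greenlees--Shipley proved this for tori~\cite{GS18}, where the injective dimension of the model is the rank~\cite{Gr12}. For arbitrary $G$ there are rational models for free~\cite{GS14}, cofree~\cite{PW} and toral~\cite{BGK} $G$-spectra.

Rational spectra are the $E(0)$-local ones, so one may ask for the same results at height $n$. For the trivial group, following work of Bousfield~\cite{Bou}, Franke~\cite{Fra}, Barthel--Schlank--Stapleton~\cite{BSS} and Pstr\k{a}gowski~\cite{Ps}, Patchkoria--Pstr\k{a}gowski~\cite{PP} proved that the homotopy $(2p-2-n^2-n)$-category of $E(n)$-local spectra is algebraic. Finite groups of order prime to $p$ are treated in~\cite{PR,PP}. These results rest on the fact that $E(n)_*E(n)$ is concentrated in degrees divisible by $2p-2$. This sparseness is lost as soon as the group contains a circle, because Euler classes of characters have degree $-2$.

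Fix a prime $p$ and $n\geq 0$. Let $G$ be a compact Lie group, not necessarily connected, with maximal torus $T$ of rank $r$ and Weyl group $W=N_G(T)/T$. A genuine $G$-spectrum $X$ is \emph{$E(n)$-local} if all its geometric fixed points $\Phi^KX$ are, that is, if $X$ is a module over the inflation of $L_nS^0$. It is \emph{toral} if $\Phi^KX\simeq 0$ unless $K$ is subconjugate to $T$. We write $\C_n(G)$ for the $\infty$-category of $E(n)$-local toral $G$-spectra. If $G$ is a torus, this consists of \emph{all} $E(n)$-local $G$-spectra.

Let $MU_G$ be homotopical complex bordism, let $E=v_n^{-1}MU_{(p)}$ with $v_0=p$, and put
\[R_G=F(G/T_+,MU_G\wedge E),\qquad A=\pi_*^GR_G,\qquad \Gamma_G=\pi_*^G(R_G\wedge R_G).\]
We will see that $(A,\Gamma_G)$ is a flat Hopf algebroid. Let $\A_n(G)$ be its category of graded comodules, and let $\piA X=\pi_*^G(R_G\wedge X)\in\A_n(G)$. We write $\D(\A)$ for the derived $\infty$-category of differential objects in $\A$, and $\Ho_k$ for the homotopy $k$-category, so that $\Ho_1$ is the usual homotopy category.

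\begin{thm}\label{thm:main}
Let $d=n^2+n+r$. Suppose that $p$ does not divide $|W|$ and that $k=2p-2-d$ is positive. Then $\A_n(G)$ has injective dimension at most $d$, with equality if $G$ is a torus, and there is an equivalence
\[\Theta_G\colon \Ho_k\C_n(G)\xrightarrow{\ \simeq\ }\Ho_k\D(\A_n(G))\]
under which $\piA$ corresponds to homology. If $k\geq2$, the induced equivalence of homotopy categories is triangulated.
\end{thm}

For the trivial group this is the theorem of~\cite{PP}, with the same bound. For the circle group and $n=1$ it applies at every odd prime. For $n=0$ the prime is at our disposal, so $k$ is arbitrary.

\begin{cor}\label{cor:free}
Under the same hypotheses, $\Theta_G$ identifies the free $E(n)$-local $G$-spectra with the differential objects whose homology is $J$-power torsion, where $J\subseteq A$ is generated by the Euler classes. The latter therefore also model cofree $E(n)$-local $G$-spectra, that is, $\Fun(BG,L_n\Sp)$.
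\end{cor}

\begin{rem}
For $n\geq1$ there is no equivalence of $\infty$-categories, and so no Quillen equivalence. Indeed, mapping spectra in $\D(\A)$ are generalized Eilenberg--Mac Lane spectra, whereas $L_nS^0$ is a retract of the endomorphism spectrum of $G_+\wedge L_nS^0$.
\end{rem}

\begin{rem}
Hausmann's theorems~\cite[Theorems A and E]{Hau} describe the model for a torus without reference to topology. Its even part consists of the quasi-coherent sheaves on the moduli stack of $T$-equivariant formal groups over $\Z_{(p)}$ whose identity component has height at most $n$; see also~\cite{HM}. We will not use this description. We do not treat non-toral spectra or monoidal structures, and we do not compare $\A_0(G)$ with the abelian categories of~\cite{Gr12,BGK}.
\end{rem}

\subsection{Change of groups}
Let $i\colon H\to G$ be the inclusion of a subgroup, and suppose that $p$ divides the order of neither Weyl group. Induction $i_*$ and coinduction $i_!$ preserve toral spectra. They are left and right adjoint to the toral part $i^*\colon\C_n(G)\to\C_n(H)$ of restriction. In algebra there is a map $\theta$ from the Hopf algebroid of $G$ to that of $H$. We will see that it gives an adjoint triple $\theta_*\dashv\theta^*\dashv\theta_!$, where $\theta_*$ is extension of scalars and $\theta^*\colon\A_n(H)\to\A_n(G)$ is exact.

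\begin{thm}\label{thm:main2}
In this situation, let $L$ be the tangent representation of $H$ at the identity coset of $G/H$, and suppose that $k=2p-2-2(n^2+n+r)$ is positive. The equivalences $\Theta_G$ and $\Theta_H$ can be chosen so that, on homotopy $k$-categories,
\[\Theta_G\circ i_!\simeq\theta^*\circ\Theta_H\qquad\text{and}\qquad \Theta_H\circ(S^L\wedge i^*)\simeq\R\theta_!\circ\Theta_G.\]
Hence $i^*$ corresponds to the left adjoint $\mathbb{L}\theta_*$ of $\theta^*$, and $i_*$ corresponds to the left adjoint of $\mathbb{L}\theta_*$. If $G$ and $H$ are tori and $a=\dim(G/H)$, then $(i_*,i^*)$ corresponds to $(\Sigma^a\theta^*,\Sigma^{-a}\R\theta_!)$.
\end{thm}

Williamson~\cite{Wil} found this pattern of correspondences for rational (co)free spectra and connected groups, where it holds at the level of Quillen functors. That paper is our starting point.

\subsection{Summary of the method}
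We use the framework of adapted homology theories from~\cite{PP}. If the target has injective dimension $d$, then the homotopy $(m-d)$-category is determined by the first $m$ Postnikov layers of the mapping spectra between injective objects, together with their composition. This principle comes from Goerss--Hopkins theory as developed in~\cite{Ps,PP,Bal}, and we give a short direct proof of the form we need.

It remains to prove that these truncated mapping spectra are formal for $m=2p-2$. In place of sparseness we use an autoequivalence which acts on their homotopy groups by powers of a primitive root modulo $p$. That weights imply formality is an idea of Deligne and Sullivan; see~\cite{GNPR}, and see~\cite{CH} for torsion coefficients. Weight decompositions are also used in~\cite{BSS}.

The equivariant input has two parts. In Section~\ref{sec:dim} we compute the injective dimension by filtering comodules by codimension of support. This is a Cousin-type argument; compare~\cite{Gr12,Gr26} in the rational case. The strata are indexed by a subgroup and a height, as in the classification of invariant primes by Hausmann--Meier~\cite{HM}. In Section~\ref{sec:frob} we construct the autoequivalence. It comes from the endofunctor of the orbit category of $T$ which fixes every object and raises every morphism to its $\ell$th power.

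\subsection{Conventions}
We work with $\infty$-categories, and write $\Map$ for mapping spaces and $\map$ for mapping spectra. The homotopy $k$-category is obtained by $(k-1)$-truncating the mapping spaces. We enlarge the universe when we take modules over a large category. Subgroups are closed, $B_0$ is the identity component of $B$, and rings, ideals and modules are graded. Our notation for adjoint triples is that of~\cite{Wil}. Throughout, $m=2p-2$, the positive integer $\ell$ is a primitive root modulo $p$, and $\lambda=\ell^{-1}\in\Z_{(p)}$.

\part{The formal setup}
\section{Background}
In this part $\A=\A^0\times\A^1$ is a $\Z_{(p)}$-linear Grothendieck abelian category, with an automorphism $[1]$ exchanging the two factors. The main example is the category of comodules over a flat Hopf algebroid concentrated in even degrees. An object $M$ of $\A^\epsilon$ is \emph{homogeneous} of \emph{parity} $|M|=\epsilon$. We view the parity as one of the integers $0$ and $1$, and as part of the data when $M=0$.

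\subsection{Adapted homology theories}
\begin{defn}[\cite{PP}]
A \emph{homology theory} on a stable $\infty$-category $\C$ is a homological functor $\pi\colon\C\to\A$ with an isomorphism $\pi\Sigma\cong[1]\pi$. It is \emph{conservative} if $\pi X=0$ implies $X\simeq0$. It is \emph{adapted} if each injective $j\in\A$ is isomorphic to $\pi I_j$ for an object $I_j$ such that $[X,I_j]\to\Hom(\pi X,j)$ is bijective for all $X$.
\end{defn}

Fix a conservative adapted homology theory. We call $I\in\C$ \emph{injective} if $j=\pi I$ is. In that case $I\simeq I_j$, and $I$ is a sum of two homogeneous injectives. Every $X$ fits into a cofibre sequence
\begin{equation}\label{eq:res}
X\to I\to X'
\end{equation}
in which $I$ is injective and $\pi X\to\pi I$ is monic. It follows that $X$ is injective if and only if $[-,X]$ sends every map which is monic on $\pi$ to a surjection. If $\pi X$ has injective dimension $e>0$, then $\pi X'$ has injective dimension $e-1$.

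Let $O$ be the set of homogeneous injectives of $\A$. We write $\I_\C$ for the spectral category with object set $O$ and mapping spectra $\map(I_j,I_{j'})$. Here a spectral category with object set $O$ means an algebra in spectra over the usual non-symmetric operad with colours $O\times O$, as in~\cite{GH}. The graded category $\pi_*\I_\C$ is that of homogeneous injectives in $\A$, so it does not depend on $\C$.

\subsection{Differential objects}
A \emph{differential object} is an object of $\A$ with a square-zero endomorphism $\partial$ of degree $-1$. Inverting the homology isomorphisms gives the stable $\infty$-category $\D(\A)$, called the periodic derived $\infty$-category in~\cite{PP}. Homology is a conservative adapted homology theory on it, with $I_j=(j,0)$.

From now on in this part, the abelian categories have finite injective dimension. Then $\D(\A)$ is the dg nerve of the category of differential objects whose underlying object is injective. A graded additive functor $f$ from the injectives of $\A$ to those of $\A'$ therefore induces an exact functor $\R f\colon\D(\A)\to\D(\A')$.

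\section{Frobenius structures}
In this section we introduce our replacement for sparseness and show that it implies formality in a range.

\subsection{Definition and examples}
\begin{defn}\label{defn:frob}
A \emph{Frobenius structure} on $\C$ is an exact autoequivalence $\Psi$, together with an equivalence $\phi_I\colon\Psi I\to I$ for each homogeneous injective $I$, such that
\[\phi_J\circ\Psi f\circ\Sigma^i\phi_I^{-1}=\lambda^{(i+|I|-|J|)/2}f\qquad\text{for all }f\in[\Sigma^iI,J].\]
(The group $[\Sigma^iI,J]$ vanishes when the exponent is not an integer.) A \emph{Frobenius functor} is an exact functor $F\colon\C\to\C'$ which preserves homogeneous injectives and their parity, and which admits a natural equivalence $\beta\colon\Psi'F\to F\Psi$ with $\phi_{FI}\simeq F\phi_I\circ\beta_I$ for each $I$.
\end{defn}

Frobenius functors are closed under composition. Each one induces a graded additive functor $f$ on injectives, with $f\pi I\cong\pi FI$.

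\begin{eg}\label{eg:alg}
Multiplying each map $M\to N$ of degree $i$ between homogeneous objects by $\lambda^{(i+|M|-|N|)/2}$ defines an automorphism $\Psi$ of the graded category $\A$ which fixes objects. The formula $\Psi(M,\partial)=(M,\Psi\partial)$ and the choice $\phi=1$ give a Frobenius structure on $\D(\A)$. If $f$ preserves parity, then $\R f$ commutes strictly with $\Psi$, so it is a Frobenius functor.
\end{eg}

\begin{lem}\label{lem:semilinear}
Let $\A$ be the category of comodules over an even flat Hopf algebroid, and let $\sigma$ be the automorphism of the Hopf algebroid which multiplies degree $2j$ by $\ell^j$. Let $\Psi$ be an exact autoequivalence of $\C$. Suppose that $u\colon\pi\Psi X\to\pi X$ is a natural isomorphism of graded groups which commutes with suspension and is $\sigma$-semilinear for the action and the coaction. Define $\gamma_X$ to be $\lambda^{\lfloor t/2\rfloor}u$ in degree $t$. Then $\gamma$ is a natural isomorphism of comodules, and the maps $\phi_I$ with $\pi\phi_I=\gamma_I$ form a Frobenius structure.
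\end{lem}
\begin{proof}
The rescaling cancels $\sigma$, so $\gamma_X$ is a comodule map. For $f\in[\Sigma^iI,J]$, the map $\gamma_J\circ\pi(\Psi f)\circ\gamma_I^{-1}$ is $\lambda^{\lfloor(t+i)/2\rfloor-\lfloor t/2\rfloor}\pi f$ on the degree $t$ part of $\pi I$. We may assume that $t\equiv|I|$ and $t+i\equiv|J|$ modulo $2$, and then the exponent is $(i+|I|-|J|)/2$.
\end{proof}

\subsection{Formality}
Let $X$ be a spectrum with an automorphism $t$, and let $a\in\Z$. We say that $X$ is \emph{pure of type $a$} if each $\pi_iX$ is a $\Z_{(p)}$-module which vanishes unless $0\leq i<m$ and $i+a$ is even, and on which $t$ acts by $\lambda^{(i+a)/2}$.

\begin{lem}\label{lem:pure}
Let $X_1,\dots,X_q$ be pure of types $a_1,\dots,a_q$, where $q\geq0$, and let $Y$ be pure of type $\sum a_s$. The space of maps $X_1\wedge\dots\wedge X_q\to Y$ in $\Fun(B\Z,\Sp)$ is discrete, and $\pi_*$ identifies it with the set of degree-preserving maps $\pi_*X_1\otimes\dots\otimes\pi_*X_q\to\pi_*Y$.
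\end{lem}
\begin{proof}
The space is $\Omega^\infty Z^{h\Z}$, where $Z=\map(X_1\wedge\dots\wedge X_q,Y)$ has the conjugation action and $Z^{h\Z}$ is the fibre of $t-1$. The Whitehead towers of the $X_s$ and $Y$ give $Z$ a finite decreasing equivariant filtration, with graded pieces
\[\mathrm{gr}^cZ=\prod_{j-i_1-\dots-i_q=c}\Sigma^c\map(H\pi_{i_1}X_1\wedge\dots\wedge H\pi_{i_q}X_q,\ H\pi_jY).\]
This spectrum has homotopy in degrees at most $c$. It vanishes unless $c$ is even and $c<m$, and $t$ acts on its homotopy by $\lambda^{c/2}$.

If $0<c<m$, then $\lambda^{c/2}-1$ is a unit, so $(\mathrm{gr}^cZ)^{h\Z}\simeq0$. If $c<0$, then $(\mathrm{gr}^cZ)^{h\Z}$ has homotopy in degrees at most $-2$. Hence $\Omega^\infty Z^{h\Z}\simeq\Omega^\infty(\mathrm{gr}^0Z)^{h\Z}$. This is the discrete set $\pi_0\mathrm{gr}^0Z$ of multilinear maps on homotopy groups.
\end{proof}

The truncation $\tau_{[0,m)}$ is lax monoidal, so it can be applied to spectral categories.

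\begin{prop}\label{prop:formal}
A Frobenius structure on $\C$ gives an equivalence $\tau_{[0,m)}\I_\C\simeq\tau_{[0,m)}\I_{\D(\A)}$ which is the identity on objects and on homotopy groups. Under these equivalences, the spectral functor induced by a Frobenius functor $F$ corresponds to the one induced by $\R f$.
\end{prop}
\begin{proof}
The spectral category $\I_\C$ is constructed functorially from the map $O\to\C$. The functor $\Psi$ and the equivalences $\phi_I$ form an automorphism of this map which is the identity on $O$. No further coherence is required, because $O$ is discrete. Thus $\tau_{[0,m)}\I_\C$ lifts to an algebra in $\Fun(B\Z,\Sp)$, whose value at $(j,j')$ is pure of type $|j|-|j'|$. By Example~\ref{eg:alg} the same holds for $\D(\A)$.

These types add under composition. By Lemma~\ref{lem:pure}, $\pi_*$ is an equivalence on all the spaces of operations which occur in such algebras and in maps between them. So $\pi_*$ is fully faithful on such algebras, and the identity of $\pi_*\I_\C$ lifts uniquely to the required equivalence.

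In the same way, $F$ and $\beta$ give a map of algebras in $\Fun(B\Z,\Sp)$ from $\I_\C$ to the pullback of $\I_{\C'}$ along $f\colon O\to O'$. Since $f$ preserves parity, its truncation is determined by its effect on homotopy groups. This effect is $f$, as it is for $\R f$.
\end{proof}

\section{Comparing homotopy theories}
We now recover $\Ho_k\C$ from the truncation of $\I_\C$. Suppose that $\A$ has injective dimension at most $d$.

\subsection{Comparing objects}
By a \emph{module} we mean a spectral functor $\tau_{\geq0}\I_\C\to\Sp$. For $X\in\C$ and $q\leq m$, define modules
\[\nu X=\tau_{\geq0}\map(X,-)\qquad\text{and}\qquad\nu_qX=\tau_{<q}\nu X.\]
Let $\M_q$ be the $\infty$-category of modules with homotopy in $[0,q)$. It depends only on $\tau_{[0,m)}\I_\C$, since truncation of connective spectra is a monoidal localization. So do the functors $\Omega_j=\Sigma^{-j}\tau_{\geq j}\colon\M_m\to\M_{m-j}$, and we have
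\begin{equation}\label{eq:shift}
\Omega_j\nu_mX\simeq\nu_{m-j}\Sigma^jX.
\end{equation}

\begin{lem}\label{lem:ff}
For $1\leq k\leq q-d$, the functor $\nu_q\colon\Ho_k\C^{\mathrm{op}}\to\Ho_k\M_q$ is fully faithful.
\end{lem}
\begin{proof}
A sequence~\eqref{eq:res} gives a sequence $\nu X'\to\nu I\to\nu X$ which is short exact on homotopy groups, and is therefore a cofibre sequence. The module $\nu I$ is a sum of two representable modules. The Yoneda lemma and induction on the injective dimension $e$ of $\pi X$ now give two facts:
\begin{enumerate}
\item $\Map(Y,X)\to\Map(\nu X,\nu Y)$ is an equivalence for all $Y$;
\item $\map(\nu X,M)$ is $(c-e)$-connective for every $c$-connective module $M$.
\end{enumerate}
Apply (2) to $M=\tau_{\geq q}\nu Y$. It shows that the map
\[\Map(\nu X,\nu Y)\to\Map(\nu X,\nu_qY)\simeq\Map(\nu_qX,\nu_qY)\]
is an isomorphism on $\pi_i$ for $i<q-d$.
\end{proof}

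\begin{thm}\label{thm:abstract}
Let $\pi\colon\C\to\A$ be a conservative adapted homology theory, where $\A$ has injective dimension at most $d<m$. A Frobenius structure on $\C$ gives an equivalence
\[\Theta\colon\Ho_{m-d}\C\xrightarrow{\ \simeq\ }\Ho_{m-d}\D(\A)\]
under which $\pi$ corresponds to homology. If $m-d\geq2$, then $\Theta$ commutes with suspension on $\Ho_{m-d-1}$ and is triangulated on $\Ho_1$.
\end{thm}
\begin{proof}
Use Proposition~\ref{prop:formal} to identify the categories $\M_q$ for $\C$ and for $\D(\A)$. By Lemma~\ref{lem:ff}, it suffices to show that the two functors $\nu_m$ have the same essential image. They agree on injectives.

Given $X\in\C$, choose a sequence~\eqref{eq:res}. By induction on injective dimension, there are $J,Y'\in\D(\A)$, with $J$ injective, such that $\nu_mI\simeq\nu_mJ$ and $\nu_mX'\simeq\nu_mY'$. By fullness, $\nu_mX'\to\nu_mI$ is induced by a map $J\to Y'$; let $Y$ be its fibre. The map $\Hom(\pi Y',j)\to\Hom(\pi J,j)$ is injective for every $j\in O$, so $\pi J\to\pi Y'$ is epic. Thus $Y\to J\to Y'$ has the form~\eqref{eq:res}, and $\nu_mX$ and $\nu_mY$ are cofibres of the same map. The argument is symmetric, so the images agree.

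We obtain $\Theta$ with $\nu_m\Theta\simeq\nu_m$. It preserves $\pi$, because $\pi X$ is determined naturally by the functor $\pi_0\nu X=\Hom(\pi X,-)$ on injectives. The claim about suspension follows from~\eqref{eq:shift} and Lemma~\ref{lem:ff}.

Finally, $\Ho_2$ of a stable $\infty$-category determines the triangulation of $\Ho_1$. Indeed, $\Sigma X$ corepresents $\pi_1\Map(X,-)$, and the triangle on a map $X\to Y$ corepresents the sequence
\[\pi_1\Map(X,-)\to\pi_0\,\mathrm{fib}\big(\Map(Y,-)\to\Map(X,-)\big)\to\pi_0\Map(Y,-)\to\pi_0\Map(X,-).\]
This sequence depends only on the $1$-truncated mapping spaces.
\end{proof}

\begin{eg}
Let $R$ be $ku_{(p)}$, or Morava $E$-theory of height $n$. Restriction along the Adams operation $\psi^\ell$ satisfies the hypotheses of Lemma~\ref{lem:semilinear} on $R$-modules. So $\Ho_k\mathrm{Mod}_R\simeq\Ho_k\D(\pi_*R)$ for $k=2p-4$ and $k=2p-2-n$ respectively, whenever $k\geq1$, although $\pi_2R\neq0$.
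\end{eg}

\subsection{Comparing functors}
\begin{prop}\label{prop:functors}
Let $\C$ and $\C'$ satisfy the hypotheses of Theorem~\ref{thm:abstract} with the same $d$, and let $F\colon\C\to\C'$ be a Frobenius functor. Then $\Theta'F\simeq\R f\circ\Theta$ on homotopy $k$-categories for $1\leq k\leq m-2d$.
\end{prop}
\begin{proof}
Let $F_\sharp$ be extension of scalars along $\tau_{\geq0}\I_\C\to\tau_{\geq0}\I_{\C'}$. There is a natural map $F_\sharp\nu X\to\map(FX,-)$, which is the connective cover when $X$ is injective. By induction using~\eqref{eq:res}, its cofibre has homotopy in degrees less than the injective dimension of $\pi X$. So it is always an isomorphism on $\pi_i$ for $i\geq d$.

Hence $\Omega_d\nu_mF\simeq\Omega_d\overline F\nu_m$, where $\overline F=\tau_{<m}F_\sharp$ is left adjoint to the restriction $\M'_m\to\M_m$. The same holds for $\R f$, with the same $\overline F$ by Proposition~\ref{prop:formal}. On $\Ho_k$ we therefore have
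\[\Omega_d\nu_m\Theta'F\simeq\Omega_d\nu_mF\simeq\Omega_d\overline F\nu_m\simeq\Omega_d\overline F\nu_m\Theta\simeq\Omega_d\nu_m\circ\R f\circ\Theta.\]
By~\eqref{eq:shift} and Lemma~\ref{lem:ff}, the functor $\Omega_d\nu_m$ is fully faithful on $\Ho_k$.
\end{proof}

\part{The algebraic model}
\section{The homology theory}
In this part all spectra are $p$-local, and $p$ does not divide the order of the Weyl group of any group under consideration. We first show that $\piA$ is conservative and adapted.

\subsection{Recap of equivariant bordism}
The spectra $MU_G$ are commutative ring $G$-spectra, compatible with restriction. They receive a ring map from the inflation of $MU$, and they have Thom isomorphisms for complex representations. For a compact abelian Lie group $B$, write $MU^B_*=\pi_*^BMU_B$, and let $e_\alpha\in MU^B_{-2}$ be the Euler class of a character $\alpha$. Let $\U$ be the sum of countably many copies of each character. We use the following facts.

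\begin{enumerate}
\item[(B1)] The ring $MU^B_*$ is a free $MU_*$-module on generators of even degree (L\"offler, Comeza\~na; see~\cite{Com}).
\item[(B2)] If $\alpha$ is surjective, then $e_\alpha$ is not a zero divisor. For $B'\leq B$ the map $MU^B_*\to MU^{B'}_*$ is onto, and its kernel is generated by the Euler classes of any generators of the character group of $B/B'$~\cite[\S\S1.1, 2.4]{Hau}.
\item[(B3)] We have $e_{\alpha^q}\equiv[q](e_\alpha)$ modulo every power of $e_\alpha$, where $[q]$ is the $q$-series of $MU$. This is pulled back from the circle, where $MU_*^{S^1}/(e^j)=MU^{-*}(\CP^{j-1})$.
\item[(B4)] An \emph{orientation} of a homotopy commutative ring $B$-spectrum $Q$ is a class in $\widetilde Q_B^2(\CP(\U))$ whose restriction to each sphere $\CP(1\oplus\alpha)$ is an $RO(B)$-graded unit, equal to $1$ when $\alpha=1$. There is a canonical orientation $\xi$ of $MU_B$, and every orientation of $Q$ is the image of $\xi$ under a homotopy ring map $MU_B\to Q$~\cite{CGK}.
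\item[(B5)] Write the restriction of $\xi$ to $\CP(\alpha^{\oplus\infty})=\CP^\infty$ as $\sum b_i^\alpha y^i$, where $y$ is the non-equivariant orientation and $b_0^\alpha=e_\alpha$. Then $\Phi^BMU_B$ is a wedge of even suspensions of $MU$, and
\[\pi_*\Phi^BMU_B=MU_*^B[e_\alpha^{-1}\mid\alpha\neq1]=MU_*[e_\alpha^{\pm1},b_1^\alpha,b_2^\alpha,\dots\mid\alpha\neq1];\]
see~\cite{tD,Hau}.
\end{enumerate}

\subsection{Toral spectra}
We use the Burnside ring and the Wirthm\"uller isomorphism $i_!Y\simeq i_*(S^{-L}\wedge Y)$ as in~\cite{LMS}. The Euler characteristic of $(G/T)^K$ is $|W|$ if $K$ is subconjugate to $T$, and is zero otherwise. So $[G/T]/|W|$ is an idempotent of $\pi_0^GS^0$, and it splits off the toral spectra. It factors through $G/T_+$, and hence also through the dual $D(G/T_+)$. Each toral $X$ is therefore a natural retract of $D(G/T_+)\wedge X$.

The group $W$ acts on the $G$-space $G/T$. It thereby acts on $T$-spaces and on $T$-spectra, and restriction lifts to a functor $\C_n(G)\to\C_n(T)^{hW}$. The next lemma is a $p$-local form of an observation used rationally in~\cite{BGK}.

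\begin{lem}\label{lem:descent}
This functor is fully faithful. In particular $[X,Y]^G_*=([X,Y]_*^T)^W$.
\end{lem}
\begin{proof}
We have $\map_T(X,Y)^{hW}\simeq\map_G((G/T)_{hW+}\wedge X,Y)$. Since $X$ is toral, it suffices to show that $((G/T)^B)_{hW}\simeq(G/T)^B/W$ has the $\Z_{(p)}$-homology of a point for each $B\leq T$. This is the space of maximal tori containing $B$. It equals $C/N_C(T)$, where $C$ is the identity component of the centralizer of $B$. The Weyl group of $C$ has order prime to $p$, so the homology of $C/N_C(T)$ is a summand of the free, even module $H_*(C/T;\Z_{(p)})$. Its Euler characteristic is $1$.
\end{proof}

\subsection{The Hopf algebroid}
Put $R=R_T=MU_T\wedge E$, so that $R_G$ is coinduced from $R$ and $\piA X=\pi_*^T(R\wedge X)$. For $B\leq T$ put
\[A_B=\pi_*^BR=MU_*^B\otimes_{MU_*}MU_*E.\]
Here $MU_*E$ is a localization of a polynomial ring over $MU_*$. So $A_B$ is even, and it is flat over $MU^B_*$ and over $MU_*$. In particular (B2) holds for these rings. Note that $A=A_T$.

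\begin{prop}\label{prop:adapted}
The pair $(A,\Gamma_G)$ is an even flat Hopf algebroid, and $\piA\colon\C_n(G)\to\A_n(G)$ is a conservative adapted homology theory. Every injective is a retract of an $R_G$-module.
\end{prop}
\begin{proof}
Call a finite $T$-spectrum \emph{even} if it is built by extensions from spheres of virtual complex representations. If $P$ is even, the Thom isomorphisms and the evenness of $A$ show that $R\wedge P$ is a finite sum of even suspensions of $R$. Schubert cells exhibit $R$ as a filtered colimit of even spectra, and Bruhat cells show that $D(G/T_+)$ is even.

Now $R_G\wedge R_G$ is coinduced from $R\wedge R\wedge D(G/T_+)$. As an $R_G$-module it is therefore a filtered colimit of finite sums of even suspensions of $R_G$. So $\Gamma_G$ is even and flat, and $\pi_*^G(R_G\wedge M)=\Gamma_G\otimes_A\pi_*^GM$ for every $R_G$-module $M$. This gives the Hopf algebroid and the coactions in the usual way.

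For an injective $A$-module $j$, Brown representability gives an $R_G$-module $M_j$ representing $\Hom_A(\pi_*^G(-),j)$. It lies in $\C_n(G)$, we have $\piA M_j=\Gamma_G\otimes_Aj$, and
\[[X,M_j]^G=\Hom_A(\piA X,j)=\Hom_{\Gamma_G}(\piA X,\Gamma_G\otimes_Aj).\]
Every injective comodule is a retract of some $\Gamma_G\otimes_Aj$, and idempotents split in $\Ho_1\C_n(G)$. So $\piA$ is adapted.

Suppose that $\piA X=0$. Each orbit $T/B$ is a product of unit circles of characters, so the spheres of virtual complex representations generate $T$-spectra. By the Thom isomorphisms, $R\wedge X\simeq0$ as a $T$-spectrum. By (B5), $E\wedge\Phi^BX\simeq0$ for all $B\leq T$. Since $E$ has the Bousfield class of $E(n)$ and $X$ is local and toral, $X\simeq0$.
\end{proof}

\subsection{The corresponding adjoints}
Let $i\colon H\to G$ be a subgroup, and choose maximal tori $T'\leq T$. The map $H/T'\to G/T$ gives a ring map $\res^G_HR_G\to R_H$, and hence a map of Hopf algebroids $\theta\colon(A,\Gamma_G)\to(A_{T'},\Gamma_H)$. The functor $\theta_*=A_{T'}\otimes_A-$ on comodules has a right adjoint $\theta^*$, which sends an extended comodule $\Gamma_H\otimes_{A_{T'}}M$ to $\Gamma_G\otimes_AM$~\cite[\S1.2]{Hov04}.

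\begin{prop}\label{prop:coind}
The functor $\theta^*$ is exact and has a right adjoint $\theta_!$, and $\piA i_!\cong\theta^*\piA$. The right adjoint $F^G_H=S^L\wedge i^*$ of $i_!$ preserves homogeneous injectives and their parity, and it induces $\theta_!$ on them.
\end{prop}
\begin{proof}
We have $\piA i_!Y=\pi_*^H(\res^G_HR_G\wedge Y)$. Since $Y$ is a natural retract of $D(H/T'_+)\wedge Y$, this group is a natural retract of $\pi_*^{T'}(D(G/T_+)\wedge R_{T'}\wedge Y)$. The latter is naturally a finite sum of shifts of $\piA Y$. In particular $i_!$ preserves cofibre sequences which are short exact on $\piA$.

The ring map gives a natural comodule map $\piA i_!Y\to\theta^*\piA Y$. If $Y$ is an $R_H$-module, this is the identity of the extended comodule on $\pi_*^HY$. It is thus an isomorphism for injective $Y$. Applying~\eqref{eq:res} twice and using left exactness of $\theta^*$, we see that it is an isomorphism for all $Y$.

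Any injective resolution $j^\bullet$ in $\A_n(H)$ is realized in the homotopy category. So $\theta^*j^\bullet$ is a retract of a sum of shifts of $j^\bullet$, as a complex of graded groups. The higher derived functors of $\theta^*$ therefore vanish, and $\theta^*$ is exact. It preserves sums, since it does so on extended comodules and every comodule is naturally a kernel of a map between these. Hence it has a right adjoint $\theta_!$, which preserves injectives and parity. Finally, for injective $I$,
\[[Y,F^G_HI]^H=[i_!Y,I]^G=\Hom(\theta^*\piA Y,\piA I)=\Hom(\piA Y,\theta_!\piA I).\qedhere\]
\end{proof}

We record two special cases. If $H=T$, then $L$ is a complex representation, and smashing with $S^{-L}$ tensors $\piA$ with an even invertible comodule. So $\res^G_T$ preserves homogeneous injectives and their parity. If $G$ and $H$ are tori, then $\theta$ is the quotient by an invariant ideal. In that case $\theta^*$ is restriction of scalars, and $\theta_!M$ is the submodule of $M$ annihilated by the ideal.

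\section{The injective dimension}\label{sec:dim}
In this section we assume that $p>n+1$, and we put $d=n^2+n+r$. Until Corollary~\ref{cor:dimG} we take $G=T$ and write $\Gamma=\Gamma_T$. The graded groups $\HH^s(M)=\Ext_\Gamma^s(A,M)$ are computed by the cobar complex. They therefore commute with filtered colimits, and they may be computed over any quotient or localization of $(A,\Gamma)$ over which $M$ is a comodule.

\subsection{The strata}
A \emph{point} is a pair $x=(B,h)$ with $B\leq T$ and $0\leq h\leq n$. Its \emph{codimension} is $c(x)=\dim(T/B)+h$. We view $A$ as an $MU_*$-algebra through $MU^T_*$, write $I_h=(v_0,\dots,v_{h-1})$, and put
\[\fa_x=I_hA+(e_\alpha\mid\alpha|_B=1),\qquad A(x)=(A/\fa_x)[v_h^{-1},\,e_\alpha^{-1}\mid\alpha|_B\neq1].\]
Thus $A/\fa_x=A_B/I_h$. Note that $I_{n+1}A=A$, since the invariant ideal $I_{n+1}$ generates the unit ideal of $E_*$.

\begin{lem}\label{lem:ideals}
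Let $x=(B,h)$ be a point.
\begin{enumerate}
\item The ideal $\fa_x$ is invariant, and is generated by a regular sequence of length $c(x)$.
\item Let $z$ be $v_h$, or $e_\alpha$ with $\alpha|_{B_0}\neq1$. Multiplication by $z$ is an injective comodule map $A/\fa_x\to P\otimes_AA/\fa_x$ for some invertible comodule $P$. The ideal $\fa_x+(z)$ is either $A$, or $\fa_{x'}$ with $c(x')=c(x)+1$.
\item If $\alpha|_{B_0}=1$, then $e_\alpha^j(1-we_\alpha)=0$ in $v_h^{-1}A/\fa_x$ for some $j$ and some element $w$.
\end{enumerate}
\end{lem}
\begin{proof}
The map $S^0\to S^\alpha$ induces multiplication by $e_\alpha$ from $A$ to the invertible comodule $\piA S^\alpha$, and $v_h$ is primitive modulo $I_h$. This gives the invariance and the comodule maps. For the regular sequence, take the Euler classes of a basis of the characters of $T/B$, followed by $v_0,\dots,v_{h-1}$. It is regular by (B2) and the flatness of $A_B$ over $MU_*$.

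Flatness also proves (2) for $v_h$. If $\alpha|_{B_0}\neq1$, then $e_\alpha$ is injective on $A_B$ with cokernel $A_{B\cap\ker\alpha}$. This cokernel is flat over $MU_*$, so $e_\alpha$ remains injective modulo $I_h$.

In (3), $\alpha|_B$ has some finite order $q$, so $e_{\alpha^q}=0$ in $A_B$. The first non-zero coefficient of the $q$-series over $v_h^{-1}MU_*/I_h$ is a unit. Now apply (B3).
\end{proof}

\begin{lem}\label{lem:stratum}
Let $x=(B,h)$ be a point. Every non-zero comodule which is an $A(x)$-module contains a shift of $A(x)$ as a subcomodule. We have $\HH^s(A(x))=0$ for $s>h^2$, and $\HH^{h^2}(A(x))\neq0$.
\end{lem}
\begin{proof}
Passing to $A_B$ and inverting the Euler classes of the non-trivial characters of $B$ turns $(A,\Gamma)$ into $(\pi_*\Phi^BR,\pi_*(\Phi^BR\wedge\Phi^BR))$. The ring $\pi_*\Phi^BR$ is flat over $MU_*$, so $\Phi^BR$ is Landweber exact. The Hopf algebroid on $A(x)$ is therefore the one induced from $(MU_*,MU_*MU)$ along $MU_*\to A(x)$. By (B5), $A(x)$ is a non-zero algebra over $v_h^{-1}MU_*/I_h$.

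For any such algebra, base change from $v_h^{-1}MU_*/I_h$ is an equivalence between the categories of comodules over the induced Hopf algebroids~\cite{Hov02,Nau}. We may therefore replace $A(x)$ by the graded field $K(h)_*$, where $K(0)_*=\Q$. The case $h=0$ is then trivial. For $h>0$, every non-zero comodule has a non-zero primitive~\cite{HS}, which generates a shift of $K(h)_*$. Since $p-1$ does not divide $h$, the cohomology of $K(h)_*$ satisfies Poincar\'e duality in dimension $h^2$~\cite[6.2.10]{Rav}.
\end{proof}

\subsection{Filtering by codimension}
Let $\Sc_c$ be the class of comodules in which each element is killed by a finite product of ideals $\fa_x$ with $c(x)\geq c$. Then $\Sc_0$ contains every comodule, and $\Sc_{n+r+1}=0$.

The ideals $\fa_x$ are finitely generated. So an ideal containing no such product lies in one which is maximal with this property, and the latter is prime. It follows that $M\in\Sc_c$ if and only if $M_\fp=0$ for every prime $\fp$ which contains no $\fa_x$ with $c(x)\geq c$.

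\begin{prop}\label{prop:devissage}
Each $M\in\Sc_c$ admits a comodule map $M\to M'$, with kernel and cokernel in $\Sc_{c+1}$, such that $M'$ is a transfinite extension of shifts of the comodules $A(x)$.
\end{prop}
\begin{proof}
Let $y=(K,h)$ run over the points of codimension $c$ with $K$ connected. We say that a point \emph{lies over} $y$ if it has the form $(B,h)$ with $B_0=K$. Let $M\langle y\rangle$ be obtained from $M$ by inverting the $e_\alpha$ with $\alpha|_K\neq1$, and then inverting $v_h$.

Let $x=(B,h')$ have codimension at least $c$. The first inversion turns $\fa_x$ into the unit ideal unless $K\leq B$, and in that case $h'\geq h$. So the first inversion makes $M$ into an $I_h$-power torsion comodule. As $v_h$ is primitive modulo $I_h$, the localization $M\langle y\rangle$ is again a comodule. We also see that
\begin{equation}\label{eq:unit}
\fa_xA\langle y\rangle=A\langle y\rangle\quad\text{if $c(x)\geq c$ and $x$ does not lie over $y$.}
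\end{equation}
Hence each element of $M$ has non-zero image in only finitely many $M\langle y\rangle$, and we obtain a map $M\to M'=\bigoplus_yM\langle y\rangle$.

We claim that this map is an isomorphism at each prime $\fp$ containing no $\fa_x$ with $c(x)>c$. Both sides vanish at $\fp$ unless $\fp\supseteq\fa_x$ for some $x$ of codimension $c$. In that case let $x$ lie over $y$. By Lemma~\ref{lem:ideals}(2), $\fp$ contains none of the elements inverted in $A\langle y\rangle$, so $M_\fp=M\langle y\rangle_\fp$. For $y'\neq y$, each element of $M\langle y'\rangle$ is killed by a product of ideals of points over $y'$. By~\eqref{eq:unit}, $\fp$ contains none of these ideals, so $M\langle y'\rangle_\fp=0$. This proves the claim, so the kernel and cokernel lie in $\Sc_{c+1}$.

To filter $M\langle y\rangle$, it suffices to show that each non-zero $N\in\Sc_c$ which is an $A\langle y\rangle$-module contains a shift of $A(x)$ for some $x$ over $y$. Indeed, the quotient then satisfies the same conditions. Some non-zero element of $N$ is killed by a single $\fa_x$ with $c(x)\geq c$, and $x=(B,h)$ lies over $y$ by~\eqref{eq:unit}. Choose such an $x$ with $B$ minimal, and let $N'\neq0$ be the subcomodule annihilated by $\fa_x$.

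Let $\alpha$ be trivial on $K$ but not on $B$. An element of $N'$ killed by $e_\alpha$ is killed by the ideal of $(B\cap\ker\alpha,h)$, so it is zero by minimality. By Lemma~\ref{lem:ideals}(3), $e_\alpha$ then acts invertibly on $N'$. So $N'$ is an $A(x)$-module, and Lemma~\ref{lem:stratum} applies.
\end{proof}

\begin{cor}\label{cor:cd}
If $M\in\Sc_c$, then $\HH^s(M)=0$ for $s>d-c$.
\end{cor}
\begin{proof}
We use downward induction, starting from $\Sc_{n+r+1}=0$. Let $c\leq n+r$, and take $M\to M'$ as in Proposition~\ref{prop:devissage}. By Lemma~\ref{lem:stratum}, the cohomology of $M'$ vanishes above degree $n^2\leq d-c$. That of the kernel and cokernel vanishes above degree $d-c-1$. The two long exact sequences give the result.
\end{proof}

\subsection{The dimension}
\begin{thm}\label{thm:dim}
The category $\A_n(T)$ has injective dimension $d$.
\end{thm}
\begin{proof}
Let $\Pc$ be the class of comodules $N$ with $\Ext^s_\Gamma(N,-)=0$ for all $s>d$. It is closed under summands, kernels of epimorphisms between its members, and tensor products with invertible comodules. By the Auslander--Eklof lemma it is also closed under transfinite extensions. We show in three steps that it contains every comodule.

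\emph{Step 1: $A/\fa_x\in\Pc$.} Write $\fa=\fa_x$. The functor $\Hom_A(A/\fa,-)$ from $\Gamma$-comodules to $\Gamma/\fa$-comodules has an exact left adjoint, so it preserves injectives. Its derived functors are $\Ext_A^t(A/\fa,-)$. Indeed, $\fa$ is invariant, $\Gamma$ is flat on both sides, and $A/\fa$ has a finite Koszul resolution. So for an injective $A$-module $j$ and $t>0$ we have
\[\Ext_A^t(A/\fa,\Gamma\otimes_Aj)\cong\Gamma\otimes_A\Ext^t_A(A/\fa,j)=0.\]
We obtain a Grothendieck spectral sequence
\begin{equation}\label{eq:ss}
\HH^s(\Ext^t_A(A/\fa,M))\Longrightarrow\Ext_\Gamma^{s+t}(A/\fa,M).
\end{equation}
The inner group vanishes for $t>c(x)$ by Lemma~\ref{lem:ideals}(1). It is killed by $\fa$, so it lies in $\Sc_{c(x)}$. By Corollary~\ref{cor:cd}, the left hand side vanishes for $s>d-c(x)$.

\emph{Step 2: $A(x)\in\Pc$.} Let $x=(B,h)$, and let $C$ be obtained from $A/\fa_x$ by inverting the countably many elements $z$ of Lemma~\ref{lem:ideals}(2). By that lemma, $C$ has an increasing exhaustive filtration with quotients of the form $P\otimes_AA/\fa_{x'}$, where $P$ is invertible. So $C\in\Pc$. Let $e$ be the product of the Euler classes of the finitely many non-trivial characters of $B/B_0$. By Lemma~\ref{lem:ideals}(3), $e^jC=e^{j+1}C$ for large $j$. Hence $C$ is the direct sum of the subcomodules $\ker(e^j)$ and $e^jC\cong C[e^{-1}]=A(x)$.

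\emph{Step 3: $\Sc_c\subseteq\Pc$.} We use downward induction on $c$. For $M\to M'$ as in Proposition~\ref{prop:devissage}, the kernel, the cokernel and $M'$ lie in $\Pc$. So the image does, and then so does $M$.

For the lower bound, take $x=(1,n)$ and $M=A$ in~\eqref{eq:ss}. Then $A/\fa_x=A(x)$. The only non-zero inner group has $t=n+r$, and it is free of rank one over $A(x)$. Under the equivalence in the proof of Lemma~\ref{lem:stratum} it is a one-dimensional comodule, so it is a shift of $A(x)$. Hence $\Ext^d_\Gamma(A(x),A)$ is a shift of $\HH^{n^2}(A(x))\neq0$.
\end{proof}

\begin{cor}\label{cor:dimG}
The category $\A_n(G)$ has injective dimension at most $d$.
\end{cor}
\begin{proof}
Let $j^\bullet$ be an injective resolution, and realize $j^d\to j^{d+1}$ by a map $\partial\colon I^d\to I^{d+1}$ of injective $G$-spectra. Since $\res^G_T$ preserves injectives, $j^\bullet$ is also an injective resolution in $\A_n(T)$. By Theorem~\ref{thm:dim}, the kernel and image of $j^d\to j^{d+1}$ are injective there. So there is a $T$-map $s\colon I^{d+1}\to I^d$ with $\partial s\partial=\partial$. By Lemma~\ref{lem:descent}, the average of $s$ over $W$ is a $G$-map with the same property. The kernel of $j^d\to j^{d+1}$ is then the kernel of the idempotent $\piA(s\partial)$, so it is injective in $\A_n(G)$.
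\end{proof}

\section{The Frobenius}\label{sec:frob}
We now construct the Frobenius structures, still assuming that $p>n+1$. Using the Chinese remainder theorem, we choose the primitive root $\ell$ to be congruent to $1$ modulo the orders of the Weyl groups of $G$ and $H$.

\subsection{The autoequivalence}
In the orbit category $\Orb_T$, the space of maps $T/B\to T/B'$ is $T/B'$ if $B\leq B'$, and is empty otherwise. Composition is multiplication. So there is a functor $\psi\colon\Orb_T\to\Orb_T$ which is the identity on objects and the $\ell$th power on morphisms. We regard $T$-spaces as presheaves on $\Orb_T$. Then $\psi^*X$ has the same fixed point spaces as $X$, but $t$ acts on them as $t^\ell$ did before.

If $V$ is a sum of characters, the map $[z_0:z_1:\cdots]\mapsto[z_0^\ell:z_1^\ell:\cdots]$ of $\CP(V)$ preserves isotropy groups. It therefore defines a map of presheaves
\[\Fr\colon\CP(V)\to\psi^*\CP(V).\]
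Each component of a fixed point space is a projective space preserved by $\Fr$, and $\Fr$ acts on its $H_{2j}$ by $\ell^j$. So $\Fr$ is a $p$-local homology equivalence on all fixed points. This applies in particular to the spheres $S^\alpha\cong\CP(1\oplus\alpha)$.

\begin{prop}\label{prop:psi}
There is a symmetric monoidal autoequivalence $\Psi$ of $p$-local $T$-spectra with $\Psi\Sigma^\infty\simeq\Sigma^\infty\psi^*$. As a symmetric monoidal functor, it commutes with restriction to subtori and can be made $W$-equivariant.
\end{prop}
\begin{proof}
The functor $\psi$ is bijective on objects and a $p$-local homology equivalence on mapping spaces. So $\psi^*$ is a symmetric monoidal autoequivalence of $\Fun(\Orb_T^{\mathrm{op}},\Sp_{(p)})$. By~\cite[Appendix C]{GM}, genuine $T$-spectra are obtained from pointed $T$-spaces by universally inverting the representation spheres, among presentably symmetric monoidal $\infty$-categories. So $p$-local $T$-spectra are obtained from $\Fun(\Orb_T^{\mathrm{op}},\Sp_{(p)})$ by universally inverting the $S^\alpha$. Since $\Fr$ gives $S^\alpha\simeq\psi^*S^\alpha$, the autoequivalence $\psi^*$ extends uniquely to an autoequivalence $\Psi$.

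By the same universal property, it suffices to verify the compatibilities on orbit categories. For a subtorus $T'$, the induction functor $\Orb_{T'}\to\Orb_T$ commutes with $\psi$.

For $W$, let $N=N_G(T)$. The class of this extension in $H^2(W;T)$ is killed by $|W|$, and hence by $\ell-1$. So, as in the usual construction of unstable Adams operations, the $\ell$th power map of $T$ extends to an endomorphism $\psi_N$ of $N$ inducing the identity on $W$. The formula $gB'\mapsto\psi_N(g)B'$ defines an endofunctor of the category of orbits $N/B$ with $B\leq T$. It fixes the objects, and it fixes the automorphism group $W$ of $N/T$. It therefore gives a $W$-equivariant endofunctor of the category of orbits over $N/T$. This category is $\Orb_T$ with its $W$-action, and the endofunctor is $\psi$.
\end{proof}

Being symmetric monoidal and colimit-preserving, $\Psi$ commutes with inflation from the trivial group. In particular it restricts to $\C_n(T)$.

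\subsection{The action on bordism}
For any $X$, the functor $\Psi$ identifies $\pi_*^TX$ with $\pi_*^T\Psi X$. An equivalence of homotopy rings $g\colon R\to\Psi R$ thus gives a natural isomorphism
\[u\colon\piA\Psi X\xrightarrow{\ g\ }\pi_*^T(\Psi R\wedge\Psi X)\cong\piA X.\]
It commutes with suspension and with products. It is semilinear over the automorphism of $(A,\Gamma_T)$ given by $g$ and $g\wedge g$.

\begin{prop}\label{prop:g}
There is such a $g$ whose automorphism of $A$ multiplies degree $2j$ by $\ell^j$. For any $g$ with this property the same holds on $\Gamma_T$, and $u$ does not depend on the choice of $g$.
\end{prop}
\begin{proof}
Consider the class $\lambda\,\Fr^*\Psi(\xi)$ in the $\Psi MU_T$-cohomology of $\CP(\U)$. It restricts to a unit on each $\CP(1\oplus\alpha)$, because $\Fr$ is an equivalence there. For $\alpha=1$ this unit is $1$, because $\Fr$ has degree $\ell$ on $S^2$. By (B4), the class is $g_1(\xi)$ for a ring map $g_1\colon MU_T\to\Psi MU_T$.

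For a product $X$ of spaces $\CP(V)$, define a ring endomorphism $\sigma$ of $MU_T^*(X)$ by $\Fr^*\Psi(\sigma z)=g_1(z)$. It is natural for maps which commute with $\Fr$, and $\sigma\xi=\lambda\xi$. Coordinate inclusions commute with $\Fr$, so $\sigma$ is continuous and $\sigma y=\lambda y$. Comparing coefficients in $\sum b_i^\alpha y^i$ gives $\sigma b_i^\alpha=\ell^{i-1}b_i^\alpha$. The Segre map also commutes with $\Fr$, so the coefficients of the formal group law satisfy $\sigma a_{ij}=\ell^{i+j-1}a_{ij}$. On each of these elements, $\sigma$ is multiplication by $\ell$ raised to half the degree. By (B2) and (B5), the same holds on all of $MU^T_*$.

The stable Adams operation $\psi^\ell$ is a homotopy ring automorphism of $E\simeq\Psi E$ which acts on $\pi_{2j}$ by $\ell^j$. Put $g=g_1\wedge\psi^\ell$. The ring $A$ embeds in
\[\widehat A=\pi_*\Phi^TR\otimes\Q=\pi_*\Phi^TMU_T\otimes E_*\otimes\Q,\]
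which is obtained from it by inverting $p$ and the Euler classes. So $g$ acts on $A$ as claimed. In particular $g$ is an isomorphism on $\pi_*^T$. Since $g$ preserves $RO(T)$-graded units, it is an isomorphism on all $RO(T)$-graded homotopy groups, and so it is an equivalence.

By flatness, $\Gamma_T$ embeds in $\Gamma_T\otimes_A\widehat A=\widehat A\otimes_\Q\widehat A$. Hence a ring map from $\Gamma_T$ to $A$ or to $\Gamma_T$ which sends Euler classes to non-zero-divisors is determined by its composites with the two units. This identifies the automorphism of $\Gamma_T$.

Two choices of $g$ differ by a ring automorphism $f$ of $R$ which is the identity on $A$. The action of $f$ on $\piA X$ is the coaction followed by $\varepsilon_f\otimes1$, where $\varepsilon_f\colon\Gamma_T\to A$ is induced by $f\wedge1$ and the multiplication. The map $\varepsilon_f$ agrees with the counit on both units, so it is the counit. Thus $f$ acts as the identity.
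\end{proof}

Lemma~\ref{lem:semilinear} now gives an isomorphism $\gamma\colon\piA\Psi\to\piA$ and a Frobenius structure on $\C_n(T)$. The uniqueness in Proposition~\ref{prop:g} makes $\gamma$ natural in the torus.

\begin{lem}\label{lem:natural}
Let $\iota\colon T'\to T$ be the inclusion of a subtorus, or the automorphism given by an element of $W$. Under the equivalence $\Psi\iota^*\simeq\iota^*\Psi$ of Proposition~\ref{prop:psi}, the restriction map $\piA X\to\piA\iota^*X$ commutes with $\gamma$.
\end{lem}
\begin{proof}
We may view $\iota^*g$ as a ring equivalence $R_{T'}\to\Psi R_{T'}$. Since $A\to A_{T'}$ is surjective, it has the property in Proposition~\ref{prop:g}. It may therefore be used to define $u$ for $T'$, and for this choice the claim is immediate.
\end{proof}

\subsection{Passing to general groups}
\begin{prop}\label{prop:frobG}
There is a Frobenius structure on $\C_n(G)$ for which $\res^G_T$ is a Frobenius functor.
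\end{prop}
\begin{proof}
By Proposition~\ref{prop:psi}, $\Psi$ acts on $\C_n(T)^{hW}$. This category contains $\C_n(G)$ as a full subcategory, by Lemma~\ref{lem:descent}. Let $I\in\C_n(G)$ be a homogeneous injective. It is injective as a $T$-spectrum, so we have a $T$-equivalence $\phi_I\colon\Psi I\to I$.

For $w\in W$, Lemma~\ref{lem:natural} identifies $w^*\phi_I$ with $\phi_{w^*I}$. Since $\phi$ is natural for the structure equivalence $w^*I\simeq I$, the homotopy class of $\phi_I$ is $W$-invariant. As $|W|$ is invertible, it lifts uniquely to an equivalence $\Psi I\to I$ in $\C_n(T)^{hW}$.

By Corollary~\ref{cor:dimG}, $\C_n(G)$ is generated by its injectives as a stable subcategory. So $\Psi$ restricts to an autoequivalence of it. The identity in Definition~\ref{defn:frob} holds because restriction to $T$ is faithful on homotopy categories.
\end{proof}

\begin{prop}\label{prop:frobF}
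For $H\leq G$, the functor $F^G_H\colon\C_n(G)\to\C_n(H)$ is a Frobenius functor.
\end{prop}
\begin{proof}
By Proposition~\ref{prop:coind}, it remains to construct $\beta$. We treat two auxiliary cases first.

\emph{Step 1: subtori.} Let $F=F^T_{T'}$. Starting from $\Psi i^*\simeq i^*\Psi$ and passing to right adjoints twice, we get equivalences $\Psi i_!\simeq i_!\Psi$ and $\beta\colon\Psi F\to F\Psi$ which are compatible with the counits. The isomorphism $\piA i_!Y\cong\piA Y$ is restriction followed by a counit, so it commutes with $\gamma$ by Lemma~\ref{lem:natural}. Hence the natural map
\[\varepsilon\colon\piA FX\cong\piA i_!FX\to\piA X\]
satisfies $\varepsilon\circ\gamma_{FX}=\gamma_X\circ\varepsilon\circ\piA\beta$. For an injective $I$, this says that $\varepsilon\circ\piA\phi_{FI}=\varepsilon\circ\piA(F\phi_I\circ\beta_I)$. In that case $\varepsilon$ is the inclusion $\theta_!\piA I\subseteq\piA I$, so $\phi_{FI}\simeq F\phi_I\circ\beta_I$.

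\emph{Step 2: representation spheres.} We claim that $S^\alpha\wedge-$ is a Frobenius functor for each character $\alpha$ of a torus, with $\beta=\Fr^{-1}\wedge1$. As $\piA S^\alpha$ is even and free of rank one, we have $\gamma_{S^\alpha\wedge X}=\gamma_{S^\alpha}\otimes\gamma_X$. So it suffices to show that $\gamma_{S^\alpha}\circ\piA\Fr$ is the identity. If $\alpha=1$, the two factors are $\lambda$ and $\ell$. If $\alpha\neq1$, the composite fixes the image of $\piA S^0$, since $\gamma_{S^0}=1$ and $\Fr$ is the identity on $S^0$. This image consists of the multiples of $e_\alpha$, which is not a zero divisor.

\emph{Step 3: the general case.} Put $F=F^G_H$ and $U=\res^H_{T'}$, and let $W'$ be the Weyl group of $H$. As a representation of $T'$, $L$ is the sum of a complex representation $V$ and a trivial one of dimension $\dim(T/T')$. So
\[UF\simeq S^V\wedge F^T_{T'}\res^G_T,\]
which is a Frobenius functor by Steps 1 and 2 and Proposition~\ref{prop:frobG}. Since $U$ is also a Frobenius functor, we obtain a natural equivalence $\beta'\colon U\Psi F\to UF\Psi$ with $\beta'_I\simeq U(F\phi_I^{-1}\circ\phi_{FI})$.

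By Lemma~\ref{lem:descent}, homotopy classes of natural transformations $\Psi F\to F\Psi$ are the $W'$-invariant classes of transformations $U\Psi F\to UF\Psi$. Let $\beta$ correspond to the average of $\beta'$ over $W'$. Each $\beta'_I$ is already invariant, so $\beta_I\simeq F\phi_I^{-1}\circ\phi_{FI}$. In particular $\beta$ is an equivalence on injectives, and hence on all objects.
\end{proof}

\subsection{Proofs of the main results}
\begin{proof}[Proof of Theorem~\ref{thm:main}]
The inequality $2p-2>n^2+n$ implies $p>n+1$. The statements about injective dimension are Theorem~\ref{thm:dim} and Corollary~\ref{cor:dimG}. Propositions~\ref{prop:adapted} and~\ref{prop:frobG} supply the other hypotheses of Theorem~\ref{thm:abstract}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:free}]
An object $X\in\C_n(G)$ is free if and only if $\Phi^BX\simeq0$ for all non-trivial $B\leq T$. This holds if and only if $S^{\infty\alpha}\wedge X\simeq0$ as a $T$-spectrum for every non-trivial character $\alpha$. By conservativity, this says that $(\piA X)[e_\alpha^{-1}]=0$ for every $\alpha$. As $J$ is generated by finitely many Euler classes, this is the stated torsion condition. The categories of free and of cofree $E(n)$-local $G$-spectra are both equivalent to $\Fun(BG,L_n\Sp)$.
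\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main2}]
Both abelian categories have injective dimension at most $n^2+n+r$. Propositions~\ref{prop:functors}, \ref{prop:coind} and~\ref{prop:frobF} give $\Theta_HF^G_H\simeq\R\theta_!\circ\Theta_G$. Adjunctions descend to homotopy $k$-categories, so the statements about $i_!$, $i^*$ and $i_*$ follow by passing to left adjoints in turn. For tori we have $S^L=S^a$ and $i_*\simeq\Sigma^ai_!$. If $a>0$, then $k<2p-2-(n^2+n+r)$, so the equivalences commute with suspension on $\Ho_k$ by Theorem~\ref{thm:abstract}. This gives the last claim.
\end{proof}

\end{document}
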